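\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mF}{\mathfrak{F}}
\newcommand{\mH}{\mathfrak{H}}
\newcommand{\mL}{\mathfrak{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\gdf}{\underline{\mathrm{gd}}}
\newcommand{\gdv}{\underline{\underline{\mathrm{gd}}}}
\newcommand{\Comm}{\mathrm{Comm}}

\title[A join construction for virtually cyclic stabilizers]{Joins and classifying spaces with virtually cyclic stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Degrijse and Petrosyan that a locally finite-by-virtually cyclic group of cardinality $\aleph_n$, with infinite kernel, has geometric dimension between $n+1$ and $n+3$ for the family of virtually cyclic subgroups. The point is that the join of a line and a discrete set is a classifying space for the larger family of locally virtually cyclic subgroups. We also give a short derivation of their bound for elementary amenable groups.
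\end{abstract}

\maketitle

\section{Introduction}

Given a discrete group $G$ and a family of subgroups $\mF$, a model for the classifying space $E_{\mF}G$ is a $G$-CW-complex in which the members of $\mF$ have contractible fixed sets and no other subgroup fixes a point. The family of virtually cyclic subgroups is the one that occurs in the Farrell--Jones conjecture. For this family, the least dimension of a model is written $\gdv(G)$.

This dimension is finite for hyperbolic groups (Juan-Pineda, Leary, \cite{JPL}), virtually polycyclic groups (L\"uck, Weiermann, \cite{LW}) and $\mathrm{CAT}(0)$-groups (L\"uck, \cite{Luck}). Fluch and Nucinkis \cite{FluchNucinkis} proved finiteness for elementary amenable groups of finite Hirsch length whose finite subgroups have bounded order. Degrijse and Petrosyan removed the last hypothesis by means of the following result.

\begin{thma}[Degrijse--Petrosyan, \cite{DP1}]
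Let $1\to G\to \G\to V\to 1$ be exact, with $G$ infinite and locally finite and $V$ virtually cyclic. If $|\G|=\aleph_n$ for an integer $n\geq 0$, then
\[ n+1\leq \gdv(\G)\leq n+3. \]
\end{thma}

Their proof computes the commensurators of cyclic subgroups in semi-direct product coordinates, treats dihedral quotients separately, bounds the dimension for proper actions, and combines these in the push-out of \cite{LW}. The sequel \cite{DP2} relies on the same computation (see \cite[4.3]{DP2}).

The proof given here passes through the family $\mL$ of \emph{locally} virtually cyclic subgroups, for which a model can simply be written down. Let $\G$ act on the line through $V$, and by conjugation on the set $\cS$ of commensurability classes of its infinite cyclic subgroups. Then the join
\[ \R * \cS \]
is a model for $E_{\mL}\G$ of dimension at most $2$, whatever the cardinality of $\G$. Passing from $\mL$ to the virtually cyclic subgroups costs at most $n+1$ dimensions, which gives $n+3$. The argument needs one short lemma on commensurators. It uses no coordinates, no separate dihedral case, no model for proper actions of $\G$ and no push-out theorem. The three general facts that it quotes are also used in \cite{DP1}. The two that involve $\aleph_n$ are reproved in an appendix, which may be skipped.

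The first step of the lemma also gives a quick proof of the application to elementary amenable groups. We obtain \cite[Theorem B]{DP1} in the sharper form that its authors found later.

\begin{thmb}[Degrijse--Petrosyan, \cite{DP2}]
If $\G$ is elementary amenable, has Hirsch length $h<\infty$ and satisfies $|\G|\leq\aleph_n$, then $\gdv(\G)\leq n+h+2$.
\end{thmb}

Several ingredients have precedents. That the commensurators in Theorem A are locally virtually cyclic was discovered in \cite[3.4, 4.3]{DP1}. Passing to a power that generates a normal subgroup is a device found in \cite{Luck} and \cite[3.2, 4.2]{DP2}. Cones on lines were used by Juan-Pineda and Leary \cite{JPL} and by Fluch \cite{Fluch} when the commensurators are virtually cyclic. Joins with spaces of lines were used by Connolly, Fehrman and Hartglass \cite{CFH} and by Farley \cite{Farley}. What we add is the change of family, after which one line serves for all commensurability classes at once.

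\section{Preliminaries}

Families of subgroups are closed under conjugation and passage to subgroups. We write $\gd_{\mF}(G)$ for the least dimension of a model for $E_{\mF}G$, and $\gdf(G)$ when $\mF$ consists of the finite subgroups. For $K\leq G$, let $\mF\cap K$ be the family of members of $\mF$ that lie in $K$. A model for $E_{\mF}G$ restricts to a model for $E_{\mF\cap K}K$.

We use the following standard results.

\begin{theorem}[{L\"uck--Weiermann, \cite[5.1(i)]{LW}}]\label{th: trans}
Let $\mF\subseteq\mH$ be families of subgroups of $G$. If $\gd_{\mF\cap H}(H)\leq d$ for all $H\in\mH$, then $\gd_{\mF}(G)\leq \gd_{\mH}(G)+d$.
\end{theorem}

\begin{theorem}[{L\"uck--Weiermann, \cite[5.31]{LW}; in this form, \cite[2.4]{DP2}}]\label{th: local}
Let $|G|\leq\aleph_n$ and let $\mF$ be a family of finitely generated subgroups of $G$.
\begin{itemize}
\item[(a)] If $\gd_{\mF\cap K}(K)\leq d$ for all finitely generated $K\leq G$, then $\gd_{\mF}(G)\leq d+n+1$.
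\item[(b)] If $\gd_{\mF\cap K}(K)\leq d$ for all countable $K\leq G$, then $\gd_{\mF}(G)\leq d+n$.
\end{itemize}
\end{theorem}

Theorem A needs only part (a) with $d=0$.

\begin{theorem}[{Dicks--Kropholler--Leary--Thomas, \cite[2.6]{DKLT}}]\label{th: lower}
A locally finite group $G$ of cardinality $\aleph_n$ has $\gdf(G)\geq n+1$.
\end{theorem}

For elements $y,z$ of infinite order in a group $\G$, write $y\sim z$ if $y^a=z^b$ for some nonzero integers $a,b$. This is an equivalence relation. Let $[z]$ be the class of $z$ and $\cS$ the set of classes. Conjugation makes $\cS$ a $\G$-set, and the stabilizer of $[z]$ is the \emph{commensurator} $\Comm_{\G}[z]$. Two elements of infinite order in a virtually cyclic group are equivalent, since each has a nonzero power in a given cyclic subgroup of finite index.

\section{Commensurators and the join}\label{sec: join}

Let $D_\infty$ be the group of isometries $x\mapsto \pm x+2k$, $k\in\Z$, of the line $\R$. With $\Z$ as vertex set, it acts simplicially on $\R$ and inverts no edge. In this section $\G$ is a group with a homomorphism
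\[ \pi:\G\to D_\infty \]
whose kernel is locally finite; $\pi$ need not be onto. Thus $\G$ acts on $\R$, and an element has infinite order exactly when it acts as a nontrivial translation.

\begin{lemma}\label{lemma: comm}
For every $z\in\G$ of infinite order, $\Comm_{\G}[z]$ is locally virtually cyclic.
\end{lemma}

\begin{proof}
It suffices to show that $K=\langle z,g_1,\ldots,g_s\rangle$ is virtually cyclic for any $g_1,\ldots,g_s\in\Comm_{\G}[z]$. Write $g_iz^{a_i}g_i^{-1}=z^{b_i}$ with $a_i,b_i\neq 0$. Conjugate translations have the same length, so $b_i=\pm a_i$. Hence $C=\langle z^{a_1\cdots a_s}\rangle$ is normal in $K$.

Since $\pi(C)$ has finite index in $D_\infty$, the image of $K\cap\ker\pi$ has finite index in the finitely generated group $K/C$. This image is therefore finitely generated. It is also locally finite, so it is finite. Thus $K/C$ is finite.
\end{proof}

\begin{proposition}\label{prop: join}
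Let $\mL$ be the family of locally virtually cyclic subgroups of $\G$. The join $X=\R*\cS$, with $\cS$ discrete, is a model for $E_{\mL}\G$. In particular, $\gd_{\mL}(\G)\leq 2$.
\end{proposition}

\begin{proof}
The simplicial complex $X$ consists of $\R$ together with one cone on $\R$ for each point of $\cS$. An element of $\G$ that preserves a simplex fixes it pointwise. So $X$ is a $\G$-CW-complex of dimension at most $2$, and
\[ X^H=\R^H*\cS^H \qquad\text{for all } H\leq\G, \]
where joining with the empty set changes nothing.

The stabilizer of a vertex of $\R$ contains $\ker\pi$ with index at most $2$, so it is locally finite. The stabilizer of a vertex in $\cS$ lies in $\mL$ by Lemma \ref{lemma: comm}. Hence $X^H$ is empty for $H\notin\mL$. Now let $H\in\mL$.

If $H$ is a torsion group, then $\pi(H)$ contains no nontrivial translation, so it is trivial or generated by one reflection. Then $\R^H$ is the line or a point, and its join with $\cS^H$ is contractible.

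Otherwise $H$ contains an element $y$ of infinite order, and $\R^H$ is empty. For $g\in H$ the group $\langle y,g\rangle$ is virtually cyclic, so $gyg^{-1}\sim y$. Thus $H$ fixes $[y]$. If $H$ also fixes $[z]$, then $\langle y,z\rangle\leq\Comm_{\G}[z]$ is virtually cyclic by Lemma \ref{lemma: comm}, so $z\sim y$. Therefore $X^H$ is the single point $[y]$.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
The virtually cyclic group $V$ has a finite normal subgroup with quotient $1$, $\Z$ or $D_\infty$, so it maps to $D_\infty$ with finite kernel. The kernel of the composite $\G\to D_\infty$ contains $G$ with finite index and is therefore locally finite. By Proposition \ref{prop: join}, $\gd_{\mL}(\G)\leq 2$. Theorem \ref{th: local}(a) with $d=0$ gives $\gdv(L)\leq n+1$ for every $L\in\mL$. By Theorem \ref{th: trans},
\[ \gdv(\G)\leq 2+(n+1)=n+3. \]
As $V$ is countable and $G$ is infinite, $|G|=\aleph_n$. Restriction to $G$ and Theorem \ref{th: lower} give $\gdv(\G)\geq\gdv(G)=\gdf(G)\geq n+1$.
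\end{proof}

For Theorem B we quote three further facts, none of which was used above.
\begin{itemize}
\item[(i)] Subgroups and quotients of elementary amenable groups are elementary amenable. The Hirsch length $h(-)$ is monotone on subgroups, is additive in extensions, and equals the rank on free abelian groups (Hillman, \cite{Hillman}).
\item[(ii)] A countable elementary amenable group $K$ has $\gdf(K)\leq h(K)+1$ (Flores--Nucinkis, \cite{FloresNucinkis}).
\item[(iii)] For any group $\G$ and $[z]\in\cS$, let $\mF[z]$ be the family of all $H\leq\Comm_{\G}[z]$ in which $H\cap\langle z\rangle$ has finite index. If $\gdf(\G)\leq d-1$ and $\gd_{\mF[z]}(\Comm_{\G}[z])\leq d$ for all $[z]\in\cS$, then $\gdv(\G)\leq d$ (L\"uck--Weiermann, \cite[2.3, 2.5]{LW}).
\end{itemize}
The line is now replaced by the modular homomorphism, which is familiar from the theory of Baumslag--Solitar groups (see \cite{Kropholler}).

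\begin{proof}[Proof of Theorem B]
By (ii) and Theorem \ref{th: local}(b), $\gdf(\G)\leq n+h+1$. By (iii), it suffices to show that $\gd_{\mF[z]}(M)\leq n+h+2$ for each $M=\Comm_{\G}[z]$.

Setting $\Delta(g)=|b/a|$ when $gz^ag^{-1}=z^b$ with $a\neq0$ defines a homomorphism from $M$ to the multiplicative group of positive rationals. That group is free abelian. So, by (i), $\Delta(M)\cong\Z^r$ with $r$ finite, and $N=\ker\Delta$ has $h(N)\leq h-r$.

Let $K\leq N$ be finitely generated and contain $z$. As in Lemma \ref{lemma: comm}, some nonzero power of $z$ generates a normal subgroup $C$ of $K$. The members of $\mF[z]\cap K$ are the subgroups with finite image in $K/C$, so
\[ \gd_{\mF[z]\cap K}(K)\leq\gdf(K/C)\leq h(K/C)+1=h(K)\leq h-r. \]
Every finitely generated subgroup of $N$ lies in such a $K$. Theorem \ref{th: local}(a) then gives $\gd_{\mF[z]\cap N}(N)\leq h-r+n+1$.

Finally, $M$ acts on $\R^r$ by translations through $\Delta$, and this is a model for the family of all subgroups of $N$. That family contains $\mF[z]$, because a member of $\mF[z]$ has finite, hence trivial, image in $\Z^r$. Theorem \ref{th: trans} gives $\gd_{\mF[z]}(M)\leq n+h+1$.
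\end{proof}

\appendix
\section{The cardinality bounds}

For completeness we prove Theorems \ref{th: local} and \ref{th: lower}. The first proof is the standard one (compare \cite[2.4]{DKLT} and \cite[5.31]{LW}). The second combines Kuratowski's free set theorem \cite{Kuratowski} with the classical degree argument for opposite faces of a cube.

\begin{proof}[Proof of Theorem \ref{th: local}]
A countable group is the union of an ascending sequence of finitely generated subgroups. A group of cardinality $\aleph_m$, $m>0$, is the union of a continuous well-ordered chain of subgroups of smaller cardinality. By induction it is therefore enough to prove the following. If $G=G_\lambda$ is the union of a continuous chain $(G_\alpha)_{\alpha<\lambda}$, and each $G_\alpha$ has a model $X_\alpha$ for $\mF\cap G_\alpha$ of dimension at most $d$, then $\gd_{\mF}(G)\leq d+1$.

We build nested models $Z_\alpha$ for the groups $G_\alpha$, $\alpha\leq\lambda$, of dimension at most $d+1$. Put $Z_0=X_0$, and let $Z_{\alpha+1}$ be the double mapping cylinder of
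\[ G_{\alpha+1}\times_{G_\alpha}Z_\alpha\longleftarrow G_{\alpha+1}\times_{G_\alpha}X_\alpha\longrightarrow X_{\alpha+1}. \]
Here the maps come from the universal property of classifying spaces and are taken cellular. The left one is an equivariant homotopy equivalence, so $Z_{\alpha+1}\simeq X_{\alpha+1}$ equivariantly. At a limit ordinal take the union. This is again a model: stabilizers of points do not change along the chain, and a finitely generated subgroup already lies in an earlier group, so the fixed set of a member of the family is an ascending union of contractible complexes.
\end{proof}

\begin{lemma}[Kuratowski]\label{lemma: free}
Let $|\Omega|=\aleph_n$, and let $f$ assign a finite subset of $\Omega$ to each finite subset of $\Omega$. Then some $B\subseteq\Omega$ with $n+1$ elements satisfies $b\notin f(B\smallsetminus\{b\})$ for all $b\in B$.
\end{lemma}

\begin{proof}
For $n=0$ take one element outside $f(\emptyset)$. For $n>0$ choose $\Omega'\subseteq\Omega$ of cardinality $\aleph_{n-1}$, and then $c\in\Omega$ outside $\Omega'$ and outside $f(A)$ for all finite $A\subseteq\Omega'$. Induction, applied to $A\mapsto f(A\cup\{c\})\cap\Omega'$, gives an $n$-element set $B'\subseteq\Omega'$. Take $B=B'\cup\{c\}$.
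\end{proof}

\begin{proof}[Proof of Theorem \ref{th: lower}]
Let $X$ be a model for the family of finite subgroups of $G$. For finite sets $A\subseteq B\subseteq G$, let $Q(A,B)$ be the cube of functions $G\to[0,1]$ that equal $1$ on $A$ and $0$ outside $B$. These cubes form a cell complex $Q$. Every face of $Q(A,B)$ has the form $Q(A',B')$ with $A'\supseteq A$, and $X^{\langle A\rangle}$ is contractible. Induction over skeleta therefore gives a map $\varphi:Q\to X$ with $\varphi(Q(A,B))\subseteq X^{\langle A\rangle}$.

For each finite $A\subseteq G$ choose a finite subcomplex $Y_A$ containing $\varphi(Q(\emptyset,A))$. The set $f(A)$ of elements of $G$ that fix a point of $Y_A$ is finite. Take $B$ as in Lemma \ref{lemma: free}, and put $I=Q(\emptyset,B)=[0,1]^B$. For $b\in B$, the faces $x_b=0$ and $x_b=1$ of $I$ are mapped into the subcomplexes $Y_{B\smallsetminus\{b\}}$ and $X^{\langle b\rangle}$, which are disjoint by the choice of $B$. Choose a continuous $\psi_b:X\to[0,1]$ equal to $0$ on the first and $1$ on the second. With $Y$ the union of these $2(n+1)$ subcomplexes, the composite
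\[ (I,\partial I)\xrightarrow{\ \varphi\ }(X,Y)\xrightarrow{\ (\psi_b)\ }(I,\partial I) \]
sends each face of $I$ into itself. It is thus linearly homotopic to the identity as a map of pairs. Hence $H_{n+1}(X,Y)\neq0$, and $\dim X\geq n+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFH} F. Connolly, B. Fehrman and M. Hartglass, \emph{On the dimension of the virtually cyclic classifying space of a crystallographic group}, preprint (2006).

\bibitem{DP1} D. Degrijse and N. Petrosyan, \emph{Commensurators and classifying spaces with virtually cyclic stabilizers}, Groups Geom. Dyn. 7 (2013); numbering as in arXiv:1108.6279.

\bibitem{DP2} D. Degrijse and N. Petrosyan, \emph{Geometric dimension of groups for the family of virtually cyclic subgroups}, J. Topol. 7 (2014), 697--726; numbering as in arXiv:1204.3482.

\bibitem{DKLT} W. Dicks, P. H. Kropholler, I. J. Leary and S. Thomas, \emph{Classifying spaces for proper actions of locally finite groups}, J. Group Theory 5 (2002), 453--480.

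\bibitem{Farley} D. Farley, \emph{Constructions of $E_{\mathcal{VC}}$ and $E_{\mathcal{FBC}}$ for groups acting on $\mathrm{CAT}(0)$ spaces}, Algebr. Geom. Topol. 10 (2010); arXiv:0902.1355.

\bibitem{FloresNucinkis} R. J. Flores and B. E. A. Nucinkis, \emph{On Bredon homology of elementary amenable groups}, Proc. Amer. Math. Soc. 135 (2007), 5--11.

\bibitem{Fluch} M. Fluch, \emph{Classifying spaces with virtually cyclic stabilisers for certain infinite cyclic extensions}, J. Pure Appl. Algebra 215 (2011); arXiv:1005.1281.

\bibitem{FluchNucinkis} M. Fluch and B. E. A. Nucinkis, \emph{On the classifying space for the family of virtually cyclic subgroups for elementary amenable groups}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1104.0588.

\bibitem{Hillman} J. A. Hillman, \emph{Elementary amenable groups and $4$-manifolds with Euler characteristic $0$}, J. Austral. Math. Soc. Ser. A 50 (1991), 160--170.

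\bibitem{JPL} D. Juan-Pineda and I. J. Leary, \emph{On classifying spaces for the family of virtually cyclic subgroups}, Contemp. Math. 407 (2006), 135--145.

\bibitem{Kropholler} P. H. Kropholler, \emph{Baumslag--Solitar groups and some other groups of cohomological dimension two}, Comment. Math. Helv. 65 (1990), 547--558.

\bibitem{Kuratowski} C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem{Luck} W. L\"uck, \emph{On the classifying space of the family of virtually cyclic subgroups for $\mathrm{CAT}(0)$-groups}, M\"unster J. Math. 2 (2009), 201--214.

\bibitem{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012); arXiv:math/0702646.

\end{thebibliography}

\end{document}
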